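\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\title{Minimal isometric embeddings of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\begin{abstract}
Takahashi's theorem turns the construction of minimal isometric immersions into spheres into a system of algebraic equations. We show that for a spherical space form this system has a positive definite solution in every sufficiently high eigenspace. Hence every closed connected manifold of constant positive curvature embeds isometrically and minimally in a round sphere. DeTurck and Ziller proved this for homogeneous space forms in 1992, and the inhomogeneous case was left open. It also follows that the metric of every spherical space form is extremal for infinitely many Laplace eigenvalues.
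\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spherical harmonics and the main theorem}

Let $H_k$ be the space of complex spherical harmonics of degree $k$ on the unit sphere $(\Sn,g)$, $n\geqslant2$, that is, the space of solutions of
$$
\Delta\varphi=k(k+n-1)\varphi .
$$
A spherical space form is a quotient $M=\Sn/\Gamma$ by a finite group $\Gamma\subset O(n+1)$ acting freely. Its eigenspaces are the non-zero spaces $H_k^\Gamma$ of invariant harmonics. Put $d_k=\dim H_k^\Gamma$. If $-I\in\Gamma$, then $d_k=0$ for odd $k$. We therefore call $k$ \emph{admissible} if $k$ is even or $-I\notin\Gamma$.

\begin{Theorem}\label{main}
For every spherical space form $M=\Sn/\Gamma$ there is a number $k_0$ such that the following holds for all admissible $k\geqslant k_0$.

1) The space $H_k^\Gamma$ has a real basis $\varphi_1,\dots,\varphi_{d_k}$ for which $\Phi_k=(\varphi_1,\dots,\varphi_{d_k})$ is a minimal isometric immersion of $M$ into the sphere of radius $\sqrt{n/(k(k+n-1))}$ in $\mathbb{R}^{d_k}$.

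2) If $-I\in\Gamma$ or $k$ is odd, then $\Phi_k$ is an embedding. In particular, every spherical space form has a minimal isometric embedding in a round sphere.

3) The metric of $M$ is extremal for the functional $\lambda_j\Vol^{2/n}$, where $j$ is the first index with $\lambda_j(M)=k(k+n-1)$.
\end{Theorem}

The proof uses compactness arguments and gives no explicit value of $k_0$.

\subsection{Minimal immersions of space forms}

A suitably scaled orthonormal basis of $H_k$ defines the standard minimal immersion of $\Sn$. Calabi~\cite{C} showed that the round two-sphere has no other minimal isometric immersions into spheres. Do Carmo and Wallach~\cite{DW} showed that for $n\geqslant3$ and $k\geqslant4$ the immersions of degree $k$ form a convex body of positive dimension. This leads to the question of which quotients of $\Sn$ occur as their images.

The closest earlier result is due to DeTurck and Ziller~\cite{DZ}: every \emph{homogeneous} spherical space form has a minimal isometric embedding in a sphere. Their embeddings are equivariant under a transitive group, so that the isometry condition has to be checked at one point only. Homogeneity is a strong restriction, see~\cite{W}. For instance, the lens space $L(p,q)$ is homogeneous only when $q\equiv\pm1\pmod p$.

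The inhomogeneous case was taken up by Escher~\cite{E}. She found a necessary condition for existence in a given degree, and deduced that $L(5,2)$ and $L(8,3)$ have no minimal isometric immersions of degree less than $28$ and $20$, respectively. We refer to~\cite{EW,T} for further work on the do Carmo--Wallach bodies and to~\cite{LWX} for the analogous problem on flat tori. For a single lens space and a single degree the question is a finite linear programme, see Section~\ref{lens}. To the best of our knowledge, no general existence theorem was known in the inhomogeneous case, even for three-dimensional lens spaces.

\subsection{Takahashi's theorem and extremal metrics}

A metric is extremal for $\lambda_j\Vol^{2/n}$ if, along every analytic deformation, the product of the two one-sided derivatives of this functional is non-positive. We need the following facts.

\begin{Theorem}[Takahashi \cite{Ta}; El Soufi and Ilias \cite{EI}]\label{tak}
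Let $\varphi_1,\dots,\varphi_d$ be real eigenfunctions with a common eigenvalue $\lambda>0$ on a closed connected $n$-manifold $(M,g)$, and suppose that $\sum d\varphi_i\otimes d\varphi_i=g$. Then they define a minimal immersion into the sphere of radius $\sqrt{n/\lambda}$. Moreover, $g$ is extremal for $\lambda_j\Vol^{2/n}$, where $j$ is the first index with $\lambda_j=\lambda$.
\end{Theorem}

Our setup resembles the way in which Penskoi~\cite{P} used this theorem to generalize the Lawson tori and Klein bottles. One takes the eigenvalue equation of a submanifold already known to be minimal, selects some of its solutions with undetermined coefficients, and solves the resulting algebraic equations. We take the standard immersion of $\Sn$ and select the $\Gamma$-invariant solutions. In~\cite{P} the equations are solved explicitly. Here their number grows with $k$, and we prove solvability by showing that there is no obstruction.

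\section{Reduction to algebraic equations}\label{reduction}

Let $\psi_1,\dots,\psi_{d_k}$ be a real orthonormal basis of $H_k^\Gamma$. We look for a positive definite symmetric matrix $A$ such that
\begin{equation}\label{system}
\sum_{i,j}A_{ij}\,d\psi_i\otimes d\psi_j=g .
\end{equation}
Theorem~\ref{tak} then applies to $\Phi_k=A^{1/2}(\psi_1,\dots,\psi_{d_k})$, as in~\cite{DW}.

If $\Gamma\subset\{\pm I\}$, a scalar matrix solves~\eqref{system}. Otherwise $n\geqslant3$ is odd, and we assume this until the end of the proof of statement 1). An element $\gamma\ne\pm I$ of $\Gamma$ has no real eigenvalue. Indeed, a real eigenvector is fixed by $\gamma^2$, which forces $\gamma^2=I$ and then $\gamma=\pm I$.

Let $U_\gamma$ denote the action of $\gamma$ on $H_k$. Choose representatives $\gamma_1,\dots,\gamma_N$ of $\Gamma/(\Gamma\cap\{\pm I\})$ with $\gamma_N=I$. For a real symmetric $2$-tensor $h$ on $\Sn$ define a Hermitian operator $T_h$ on $H_k$ by
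$$
\langle T_h\varphi,\psi\rangle=\int_{\Sn}h(\nabla\varphi,\nabla\bar\psi).
$$
The next separation argument is the one used for extremal metrics in~\cite{N,EI}.

\begin{Proposition}\label{dual}
Let $k$ be admissible and $d_k>0$. If \eqref{system} has no positive definite solution, then there is an operator $T=T_h$ such that
\begin{equation}\label{obstruction}
\Tr T=0,\qquad S:=\sum_{i=1}^N TU_{\gamma_i}\geqslant0,\qquad \Tr S=1 .
\end{equation}
\end{Proposition}

\begin{proof}
By rotational invariance, $\Tr T_h$ is a positive multiple of $\int\tr h$. Consider the linear space of restrictions $T_h|_{H_k^\Gamma}$, where $h$ is $\Gamma$-invariant and $\int\tr h=0$. If it contains no non-zero positive semidefinite matrix, then it is orthogonal to some positive definite $A$. For this $A$ the left side of~\eqref{system} is $\Gamma$-invariant and orthogonal to all such $h$. It is therefore a constant multiple of $g$, and the constant is positive. This contradicts the hypothesis.

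So some restriction is positive semidefinite and non-zero. The corresponding $T_h$ commutes with $\Gamma$, and $N^{-1}\sum U_{\gamma_i}$ is the orthogonal projection onto $H_k^\Gamma$. Rescaling $h$ gives~\eqref{obstruction}.
\end{proof}

We shall exclude~\eqref{obstruction} for large $k$ as follows. An operator on $H_k$ lives on pairs of great circles, and $T_h$ lives on pairs that intersect. Let $\Sigma$ be the set of great circles that meet their image under some $\gamma\in\Gamma\setminus\{\pm I\}$. This set is thin because $n\geqslant3$.
\begin{itemize}
\item We bound the low frequency part of $T$ in terms of $S$. No bound on the rest of $T$ is available, so this step needs exact algebraic identities.
\item From $S\geqslant0$ and $\Tr T=0$ we deduce that $S$ is concentrated on $\Sigma$.
\item We show that such concentration is incompatible with $\Tr S=1$.
\end{itemize}

\section{Proof of Theorem~\ref{main}}

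Constants denoted by $C$ do not depend on $k$.

\subsection{Great circles}

Let $G=SO(n+1)$ and $\mathfrak g=\Lambda^2\mathbb{R}^{n+1}$. Oriented great circles, or oriented planes, form the manifold
$$
Q=\{\ell\in\mathfrak g:\ |\ell|=1,\ \ell\wedge\ell=0\},
$$
which carries an invariant probability measure. Put
$$
\Sigma_\gamma=\{\ell\in Q:\ \ell\wedge\gamma\ell=0\},\qquad
\Sigma=\bigcup_{\gamma\in\Gamma\setminus\{\pm I\}}\Sigma_\gamma .
$$
The set $\Sigma$ is algebraic and $\Gamma$-invariant. A \emph{cone} is a set
$$
\{x\wedge(\nu\cos\theta+\eta\sin\theta):\ |\nu|=1,\ \nu\perp x,\eta\}\subset Q,
$$
where $x,\eta$ are fixed orthonormal vectors and $0\leqslant\theta<\pi/2$ is fixed.

\begin{Proposition}\label{geometry}
a) The set $\Sigma$ contains no cone. In particular it has measure zero.

b) Let $\gamma\in\Gamma\setminus\{\pm I\}$, and let $\mathfrak t$ be the Lie algebra of a maximal torus containing $\gamma$. Let $\Pi\in Q$ be orthogonal to $\mathfrak t$, and let $x\ne0$ lie in the complexified plane $\Pi_{\mathbb C}$. Then $x\wedge\nu\wedge\gamma x\wedge\gamma\nu\ne0$ for some $\nu\in\Pi^\perp$.
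\end{Proposition}

\begin{proof}
A cone is a connected analytic manifold, so in a) it suffices to consider one set $\Sigma_\gamma$.

\emph{Let $n\geqslant5$.} A plane $\ell\in\Sigma_\gamma$ is spanned by $y$ and $\gamma y$ for some $y$. If it contains $x$, then $y$ is proportional to $(\cos t+\gamma\sin t)^{-1}x$ for some $t$. Such planes form a curve, whereas a cone has dimension $n-2$. This proves a).

In b) the vector $x$ is not an eigenvector of $\gamma$. Otherwise $\gamma$ would rotate the plane $\Pi$, and $\Pi$ would not be orthogonal to $\gamma-\gamma^{-1}\in\mathfrak t$. Let $E$ be the span of $x$ and $\gamma x$. If b) fails, the two maps $\Pi^\perp_{\mathbb C}\to\mathbb C^{n+1}/E$ given by $\nu\mapsto\nu$ and $\nu\mapsto\gamma\nu$ have linearly dependent values at every $\nu$. The first has rank at least $n-2\geqslant2$, so the second is $c$ times the first for a constant $c$. Thus $\gamma-c$ maps the $n$-dimensional space $\Pi_{\mathbb C}^\perp+\mathbb Cx$ into $E$. Eigenspaces of $\gamma$ have dimension at most $(n+1)/2$. Hence $n=5$, the eigenvalue $c$ has multiplicity $3$, and the image is all of $E$. But then $x\in\operatorname{im}(\gamma-c)=\ker(\gamma-\bar c)$, a contradiction.

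\emph{Let $n=3$.} Write $\ell=(u_++u_-)/\sqrt2$ with unit vectors $u_\pm\in\Lambda^2_\pm$. If $\theta_1,\theta_2$ are the rotation angles of $\gamma$, then $\gamma$ rotates $\Lambda^2_\pm$ by $\theta_1\pm\theta_2$ about unit vectors $e_\pm$ spanning $\mathfrak t$. Up to a constant factor, $\ell\wedge\gamma\ell$ equals
\begin{equation}\label{quadric}
A_+\bigl(1-(u_+\cdot e_+)^2\bigr)-A_-\bigl(1-(u_-\cdot e_-)^2\bigr),
\qquad A_\pm=1-\cos(\theta_1\pm\theta_2).
\end{equation}
Here $A_+-A_-=2\sin\theta_1\sin\theta_2\ne0$.

For $\ell=x\wedge\xi$ with $x$ fixed, the maps $\xi\mapsto u_\pm$ are linear isometries defined on $x^\perp$. So~\eqref{quadric} becomes the quadratic form
$$
(A_+-A_-)|\xi|^2-A_+(\xi\cdot p_+)^2+A_-(\xi\cdot p_-)^2,\qquad |p_\pm|=1 .
$$
If $A_+A_-=0$ or $p_+=\pm p_-$, it vanishes only on a line. Otherwise its eigenvalues are $\mu_+>0$, $\mu_-<0$ and $\mu_++\mu_-=A_+-A_-$, which are distinct and non-zero. Such a form vanishes neither on a plane nor on a circular cone. This proves a).

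In b) rotate $x\in\Pi$ by an angle $\phi$ and $\nu\in\Pi^\perp$ by an angle $t$. Then $u_\pm$ turns by $\phi\pm t$ along the great circle of $\Lambda^2_\pm$ orthogonal to $\Pi$. This circle contains $e_\pm$. So~\eqref{quadric} becomes
$$
A_+\sin^2(\phi+t+c_+)-A_-\sin^2(\phi-t+c_-).
$$
Non-isotropic $x$ correspond to complex $\phi$, and then the mean over $t$ is $(A_+-A_-)/2\ne0$. Isotropic $x$ correspond to the coefficients of $e^{\pm2i\phi}$, which are non-zero combinations of $e^{2it}$ and $e^{-2it}$.
\end{proof}

We identify an oriented $4$-plane $W\subset\mathbb R^{n+1}$ with its unit $4$-vector. The following remark will be used twice.

\begin{itemize}
\item[(H)] Consider a Hamiltonian $G$-action with moment map $m$, and a point where $m$ is a non-zero multiple of $x\wedge\eta$. Let $W=x\wedge\eta\wedge\nu\wedge\nu'$ with orthonormal factors. Then the trajectory of the Hamiltonian $(m\wedge m)\cdot W$ through this point is its orbit under the rotations of the plane $\nu\wedge\nu'$.
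\end{itemize}
Indeed, the gradient of $(m\wedge m)\cdot W$ with respect to $m$ is a non-zero multiple of $\nu\wedge\nu'$, and these rotations fix $m$.

\subsection{Equations satisfied by the operators $T_h$}

Give $\End H_k$ the Hilbert--Schmidt norm, normalized by $\|I\|=1$. For $X\in\mathfrak g$ let $D_X$ be $-i$ times the corresponding rotation field. Define Hermitian operators on $\End H_k$ by
$$
\sL_Xv=k^{-1}D_Xv,\qquad \sR_Xv=k^{-1}vD_X,\qquad J_X=k(\sL_X-\sR_X).
$$
We regard $\sL,\sR,J$ as bivectors with operator entries. The entries of $\sL$ and $\sR$ are uniformly bounded and commute up to $O(1/k)$. Those of $\sL$ commute exactly with those of $\sR$, and
\begin{equation}\label{relations}
|\sL|^2=|\sR|^2=1+(n-1)/k,\qquad \sL\wedge\sL=\sR\wedge\sR=0 .
\end{equation}
A \emph{polynomial operator} is a fixed polynomial in $\sL$, $\sR$ and $1/k$. Its \emph{order} is its degree in $\sL,\sR$. Its \emph{symbol} is the function on $Q\times Q$ obtained by substituting $\ell,\ell',0$ for $\sL,\sR,1/k$.

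The operators $J_X$ generate the action of $G$ by conjugation. Let $V_{a,b}$ be the irreducible $G$-module of highest weight $(a,b,0,\dots,0)$, where $a\geqslant|b|$, and $b\geqslant0$ if $n>3$. There are decompositions without multiplicities \cite{DW,S}
\begin{equation}\label{decomposition}
\End H_k=\bigoplus_{a+b\text{ even},\ a+|b|\leqslant2k}V_{a,b},\qquad
L^2(Q)=\bigoplus_{a+b\text{ even}}V_{a,b}.
\end{equation}
We call $a$ the \emph{level}. We write $\hat a$ for the operator equal to $a$ on $V_{a,b}$, and $v_a$, $v_{\leqslant a}$ for the corresponding components of $v$. The Casimir operator $\Omega=|J|^2$ equals $a(a+n-1)+b(b+n-3)$ on $V_{a,b}$.

For a $4$-plane $W$ let $\Omega_W$ be the Casimir operator of $SO(W)$, and put
$$
\Pf_W=\tfrac12(J\wedge J)\cdot W=-k^2(\sL\wedge\sR)\cdot W .
$$
On an $SO(W)$-module of highest weight $(a',b')$ we have $\Omega_W+1=(a'+1)^2+b'^2$ and $\Pf_W=\pm(a'+1)b'$. For an integer $B\geqslant0$ define
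\begin{equation}\label{C}
C_B^W=\prod_{j=0}^Bk^{-4}\bigl(\Pf_W^2-j^2(\Omega_W+1-j^2)\bigr).
\end{equation}
The $j$-th factor acts by $k^{-4}((a'+1)^2-j^2)(b'^2-j^2)$. So the kernel of $C_B^W$ consists of the $SO(W)$-types with $|b'|\leqslant B$. It is a polynomial operator of order $4B+4$ with symbol $((\ell\wedge\ell')\cdot W)^{2B+2}$. Put
$$
\cT_B=\bigcap_W\ker C_B^W .
$$
This space is $G$-invariant. The equations defining it are analogues of John's ultrahyperbolic equation for the X-ray transform~\cite{J}. Note that $C_B^W$ is a polynomial of bounded degree in $W$. Hence estimates for each $W$ are uniform in $W$, and the supremum and the quadratic mean over $W$ are comparable.

\begin{Proposition}\label{algebra}
a) Every $T_h$ lies in $\cT_2$.

b) The entries of $\sL$ and $\sR$ map $\cT_B$ into $\cT_{B+1}$ and change the level by at most one.

c) On the part of $\cT_B$ of level $a$ we have $J=O(a)$, $\|\Pf_W\|\leqslant B(a+1)$ and $\Omega=a(a+n-1)+O(1)$.

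d) We have $\operatorname{dist}(v,\cT_B)\leqslant Ck^C\sup_W\|C^W_Bv\|$.
\end{Proposition}

\begin{proof}
a) The stabilizer of $x\in\Sn$ in $SO(W)$ contains a standard copy of $SO(3)$. The forms $d\varphi_x(\xi)\,d\bar\psi_x(\xi')$ span a module over it with spins at most $2$. The type $(a',b')$ contains only spins at least $|b'|$. So these forms lie in $\cT_2$, and so do their integrals.

b) The maps $X\otimes v\mapsto\sL_Xv$ and $X\otimes v\mapsto\sR_Xv$ are equivariant. Tensoring with $\mathfrak g$ changes each coordinate of a highest weight by at most one, both for $G$ and for $SO(W)$.

c) Looking at highest weight vectors, we see that only modules $V_{a,b}$ with $|b|\leqslant B$ occur in $\cT_B$. All coordinates of their weights are bounded by $a$, and in particular $a'\leqslant a$.

d) The mean of $(C_B^W)^2$ over $W$ is a scalar on each $V_{a,b}$. The eigenvalues of $k^{4B+4}C_B^W$ are integers. Taking the trace, we see that the scalar is at least $k^{-8B-8}/\dim V_{a,b}$ unless $V_{a,b}\subset\cT_B$.
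\end{proof}

For $\gamma\in\Gamma$ put $C_B^{W,\gamma}v=\bigl(C_B^W(vU_\gamma^{-1})\bigr)U_\gamma$. This operator annihilates $\cT_BU_\gamma$. It is a polynomial operator of order $4B+4$ with symbol $((\ell\wedge\gamma\ell')\cdot W)^{2B+2}$. By part b), any polynomial operator of order $d$ maps $\cT_BU_\gamma$ into $\cT_{B+d}U_\gamma$.

\subsection{A commutative limit}

Fix a sequence of degrees $k\to\infty$ and a free ultrafilter on it. Consider bounded sequences $v=v(k)\in\cT_B$ whose levels lie in intervals $[a'(k),a''(k)]$ with $a'\to\infty$ and $a''/k\to0$. Let $\cK_B$ be the Hilbert space obtained from them using the seminorm $\lim\|v\|$ along the ultrafilter. Put $\cK=\bigcup_B\cK_B$.

On $\cK$ the operators $\sL$ and $\sR$ coincide, since $J/k\to0$. Denote their common value by $\ell$, and put
$$
\Pi=J\hat a^{-1},\qquad \beta_W=\Pf_W\hat a^{-1}.
$$
The operators $\Pi$ and $\beta_W$ are bounded on $\cK_B$ and preserve it. On level $a$ we have $[\hat a^{-1},\sL]=O(a^{-2})$, $[J,\sL]=O(1)$ and $[J,J]=O(a)$. Hence the entries of $\ell$ and $\Pi$ are commuting bounded Hermitian operators on the completion of $\cK$.

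By \eqref{relations} we have $(\sL+\sR)\cdot J=0$ and $(\sL\wedge J)\cdot W=k^{-1}\Pf_W$. Together with Proposition~\ref{algebra}\,c), this gives
$$
|\ell|=|\Pi|=1,\qquad \ell\wedge\ell=\Pi\wedge\Pi=\ell\wedge\Pi=0,\qquad \ell\cdot\Pi=0 .
$$
So the joint spectrum lies in
$$
\mathcal X=\{(\ell,\Pi)=(x\wedge\nu,\ x\wedge\eta):\ x,\nu,\eta\text{ orthonormal}\}.
$$
Let $\cR$ be the ring of functions on $\mathcal X$ that are polynomials in $\ell$ with coefficients continuous in $\Pi$. It acts on $\cK$ by the spectral theorem, and a strictly positive element acts injectively. For $f\in\cR$ let $\langle f\rangle$ be its mean over the unit vectors $\nu\in\Pi^\perp$.

The commutator $[\Pf_W,J_X]$ is a linear combination of operators $\Pf_{W'}$, so $\beta_W$ commutes with $\Pi$. Next,
$$
[\Pf_W\hat a^{-1},\sL]=[\Pf_W,\sL]\hat a^{-1}+\Pf_W[\hat a^{-1},\sL],
$$
and the last term vanishes on $\cK$. Expanding the first term gives $[\beta_W,f]=i\partial_Wf$ for $f\in\cR$. Here $\partial_W$ is, up to sign, the infinitesimal rotation of $\nu$ by the contraction $\iota_\Pi W\in\Lambda^2\Pi^\perp$. Also, \eqref{C} gives
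\begin{equation}\label{monic}
\prod_{j=0}^B\bigl(\beta_W^2-j^2|\Pi_W|^2\bigr)=0\quad\text{on }\cK_B,
\end{equation}
where $\Pi_W$ is the projection of $\Pi$ to $\Lambda^2W$.

We need a graded version as well. Fix integers $a=a(k)\to\infty$ with $a/k\to0$. Let $\cK_B^j\subset\cK_B$ be the closed subspace generated by sequences of level exactly $a+j$. By Proposition~\ref{algebra}\,c), on these subspaces $[\hat a,\sL]$ has the same limit as $[\Omega,\sL]/2a$. This limit is $\pm i$ times the rotation of $\ell$ generated by $\Pi$. Let $\phi$ be the angle of $x$ in the plane $\Pi$, suitably oriented. It follows that an element of $\cR$ of frequency $r$ in $\phi$ maps $\cK^j_B$ into some $\cK^{j+r}_{B'}$. Every element of $\cR$ has finitely many frequencies. Therefore $\cR$ and the operators $\beta_W$ act on
$$
\widehat{\cK}=\bigcup_B\prod_{j\in\mathbb Z}\cK^j_B,
$$
and the same relations hold there.

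\begin{Proposition}\label{average}
Let $v\in\cK$ or $v\in\widehat\cK$. The ideal
$$
\mathcal I(v)=\{f\in\cR:\ f^mv=0\text{ for some }m\geqslant1\}
$$
is closed under $f\mapsto\langle f\rangle$.
\end{Proposition}

\begin{proof}
We use a standard argument of differential algebra. Let $f^mv=0$. By induction, $f^{m+r}\beta_W^rv=0$. By~\eqref{monic} the $\cR$-module generated by all $\beta_W^rv$ is generated by finitely many of them. So it is annihilated by some power $f^s$. Its annihilator is stable under $\partial_W$, and therefore contains $\partial_W^s(f^s)$. This element is congruent to $s!(\partial_Wf)^s$ modulo $f$. Hence $\partial_Wf\in\mathcal I(v)$.

The sum of $\partial_W^2$ over the coordinate $4$-planes is the Laplacian of the connected sphere of unit vectors $\nu$, up to sign. As $f$ is polynomial in $\nu$, its mean is obtained by applying a polynomial in this Laplacian to $f$.
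\end{proof}

\subsection{Two estimates at low levels}

Extend polynomial functions $u$ on $Q$ equivariantly to $\mathfrak g$, and define $u(\sL)$ by symmetric ordering. Then
\begin{equation}\label{classical}
\|u(\sL)I\|\to\|u\|_{L^2(Q)} .
\end{equation}
Indeed, by~\eqref{relations} any limit of the functionals $u\mapsto\langle u(\sL)I,I\rangle$ is an invariant probability measure on $Q$.

The first estimate is an observability inequality in the spirit of~\cite{BLR}.

\begin{Proposition}\label{observe}
Let $P_1,\dots,P_r$ be polynomial operators whose symbols have no common zero $(\ell,\ell)$ with $\ell\notin\Sigma$. For every $B$ there are $\varepsilon,C>0$ such that, for large $k$,
$$
\|v\|\leqslant C\sum_i\|P_iv\|\qquad\text{for all }v\in\cT_B\text{ with levels at most }\varepsilon k .
$$
\end{Proposition}

\begin{proof}
Otherwise there is a sequence of unit vectors $v\in\cT_B$ with levels $o(k)$ and $P_iv\to0$. Let $f(\ell)$ be the sum of the squared moduli of the symbols at $(\ell,\ell)$. Then $f(\sL)v\to0$. Hence $\langle v,(fu)(\sL)I\rangle\to0$ for every polynomial $u$.

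The products $fu$ are dense in $L^2(Q)$, because $\Sigma$ has measure zero. By \eqref{classical} we get $\langle v,u(\sL)I\rangle\to0$ for every polynomial $u$. By \eqref{decomposition} and \eqref{classical}, the component of $v$ of any fixed level tends to zero. After removing the levels below some slowly growing $a'(k)$, we obtain a unit vector $v\in\cK$ with $fv=0$. Then $\langle f\rangle\in\mathcal I(v)$. But $\langle f\rangle>0$ on $\mathcal X$ by Proposition~\ref{geometry}\,a), so $v=0$, a contradiction.
\end{proof}

In the second estimate the high levels of $v$ may be arbitrarily large. It is essential that they produce no error term.

\begin{Proposition}\label{exact}
Let $\gamma\in\Gamma\setminus\{\pm I\}$. For all $B,B'$ and $\varepsilon>0$ there are $\delta,C>0$ such that, for large $k$,
$$
\|v_{\leqslant\delta k}\|\leqslant C\sup_W\bigl\|(C_{B'}^{W,\gamma}v)_{\leqslant\varepsilon k}\bigr\|
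\qquad\text{for all }v\in\cT_B .
$$
\end{Proposition}

\begin{proof}
Let $E(v)$ be the quadratic mean over $W$ of the norm on the right. Take a maximal torus containing $\gamma$, with Lie algebra $\mathfrak t$. The Hermitian forms $E(v)^2$ and $\|v_{\leqslant\delta k}\|^2$ are invariant under this torus. So it suffices to consider weight vectors.

Suppose the assertion is false. Then there are $k\to\infty$, $\delta\to0$ and weight vectors $v\in\cT_B$ with $v_{\leqslant\delta k}\ne0$ and $E(v)=o(\|v_{\leqslant\delta k}\|)$. Their weights are $O(\delta k)$. Choose integers $a\to\infty$ with $\delta k/a\to0$ and $a/k\to0$. Put $d=4B'+4$. Proposition~\ref{observe}, applied to $v_{\leqslant a}$, gives
$$
\|v_{\leqslant a}\|\leqslant C\Bigl(E(v)+\sum_{|j|\leqslant d}\|v_{a+j}\|\Bigr).
$$
We may therefore normalize $v$ so that $\sum_{|j|\leq d}\|v_{a+j}\|=1$, and then $E(v)\to0$.

Let $F_W(\ell)=(\ell\wedge\gamma\ell)\cdot W$, and let $\mu(\Pi)$ be the projection of $\Pi$ to $\mathfrak t$. On $\cK$ the operator $C_{B'}^{W,\gamma}$ acts as $F_W^{d/2}$. Since the weights are $o(a)$, the entries of $\mu$ annihilate any limit of multiples of $v_{a+j}$.

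\emph{Step 1: $\lim\|v_{a+j}\|<\infty$ for every $j$.} If not, take $j$ with infinite limit and with $|j|$ minimal. Suppose $j>d$; the case $j<-d$ is symmetric. Consider the component of level $a+j-d$ of $C_{B'}^{W,\gamma}v$, and divide it by $\|v_{a+j}\|$. All other components of $v$ that it involves are bounded. In the limit we get a unit vector $w\in\cK$ with $(F_W^-)^{d/2}w=0$ and $\mu w=0$, where $F_W^-$ is the part of $F_W$ of frequency $-2$ in $\phi$.

Up to a unimodular factor, $F^-_W$ equals $F_W(\zeta\wedge\nu)$ for an isotropic vector $0\neq\zeta\in\Pi_{\mathbb C}$. By Proposition~\ref{geometry}\,b), the function $|\mu|^2+\sum_W\langle|F_W^-|^2\rangle$, summed over coordinate planes, is positive on $\mathcal X$. It lies in $\mathcal I(w)$, which is impossible.

\emph{Step 2.} By Step 1, the components $v_{a+j}$ define a non-zero element $\hat v\in\widehat\cK$. The ideal $\mathcal I(\hat v)$ contains all $F_W$ and the entries of $\mu$. By Proposition~\ref{average} it contains the functions $\langle F_W\ell_\alpha\ell_{\alpha'}\rangle$, where $\ell_\alpha$ are the coordinates of $\ell$. For fixed $\Pi$ these functions are binary quartic forms in $x\in\Pi$.

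If $\mu(\Pi)=0$, they have no common root $0\neq x\in\Pi_{\mathbb C}$. Indeed, for such $x$ the products $(x\wedge\nu)_\alpha(x\wedge\nu)_{\alpha'}$ span all quadratic forms in $\nu\in\Pi^\perp$. A common root would thus give $F_W(x\wedge\nu)=0$ for all $\nu$ and $W$, contrary to Proposition~\ref{geometry}\,b).

So two linear combinations $q_1,q_2$ of these quartics are coprime at $\Pi$, and hence near $\Pi$. Locally we can write $1=|x|^8=p_1q_1+p_2q_2$ with quartic forms $p_i$ depending continuously on $\Pi$. Even forms in $x$ are polynomial in $(\ell,\Pi)$, since $x\otimes x$ is the product of the orthogonal projections onto $\ell$ and $\Pi$. Near a point where $\mu\ne0$ we write instead $1=|\mu|^{-2}|\mu|^2$. A partition of unity in $\Pi$ now gives $1\in\mathcal I(\hat v)$. Thus $\hat v=0$, a contradiction.
\end{proof}

\subsection{Positivity extends across $\Sigma$}

Omitting the powers of $k$, formula~\eqref{C} with $B=2$ also defines differential operators on $Q$. Let $\cT(Q)$ be the space of real distributions annihilated by all of them. Let $m:T^*Q\to\mathfrak g$ be the moment map. The principal symbols are multiples of $((m\wedge m)\cdot W)^6$. Thus the common characteristic set is $\{m\wedge m=0\}$. At a non-zero characteristic covector over $\ell$ we have $\ell=x\wedge\nu$ and $m=r\,x\wedge\eta$, with $x,\nu,\eta$ orthonormal and $r\neq0$.

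\begin{Proposition}\label{removable}
If $\tau\in\cT(Q)$ is non-negative on $Q\setminus\Sigma$, then it is non-negative on $Q$.
\end{Proposition}

\begin{proof}
Let $Y_0\subset\Sigma$ be the set of points that have no neighbourhood on which $\tau\geqslant0$. Suppose $Y_0\ne\emptyset$, and let $Y\subset\Sigma$ be its real Zariski closure. The non-singular locus $Y^\circ$ is a non-empty submanifold of positive codimension. Its conormal vectors are the differentials of the polynomials vanishing on $Y$.

Suppose that all these conormal vectors are characteristic. The conormal bundle is Lagrangian, so the Hamiltonian fields of the functions $(m\wedge m)\cdot W$ are tangent to it. Start from a non-zero conormal vector. By (H), for every unit $\nu'\perp x,\eta,\nu$ the set $\Sigma$ contains an arc of the circle $x\wedge(\nu\cos t+\nu'\sin t)$. Being algebraic, it contains all these circles, and hence a cone. This contradicts Proposition~\ref{geometry}.

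So there is a polynomial $f$ vanishing on $Y$ for which the polynomial map $m(df)\wedge m(df)$ does not vanish identically on $Y$. It is then non-zero at some point of $Y_0$. Near that point take $f$ as a coordinate. Its level sets are non-characteristic for one of the equations. Hence $\tau$ is a continuous function of $f$ with values in distributions of the other coordinates \cite[Section~4.4]{H}. These values are non-negative for $f\ne0$, and so also for $f=0$. This contradicts the definition of $Y_0$.
\end{proof}

\begin{Proposition}\label{small}
Let $\tau_k\in\cT(Q)$ be polynomials with levels at most $2k$ and $\int\tau_k=0$. Suppose that $\tau_k\geqslant-O(k^{-\infty})$ uniformly on compact subsets of $Q\setminus\Sigma$. Then $\tau_k=O(k^{-\infty})$ uniformly on $Q$.
\end{Proposition}

\begin{proof}
Let $f\geqslant0$ be a polynomial with zero set $\Sigma$, and let $u\in\cT(Q)$ be a polynomial. Apply Proposition~\ref{observe} to the operator $f(\sL)$ and the vector $u(\sL)I$, and let $k\to\infty$. This gives $\|u\|\leqslant C\|fu\|$ in $L^2(Q)$, with $C$ independent of $u$. Absorbing the region where $Cf<1/2$, we get $\|u\|\leqslant C\|\chi u\|$ for some non-negative $\chi\in C_c^\infty(Q\setminus\Sigma)$.

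Fix $s>\dim Q/2$ and take $u=(1+\Omega)^{-s/2}\tau_k$. Since $\Omega$ is the Laplacian of $Q$, commuting with $\chi$ gives the estimate in Sobolev norms
\begin{equation}\label{sobolev}
\|\tau_k\|_{-s}\leqslant C\|\chi\tau_k\|_{-s}+C\|\tau_k\|_{-s-1}.
\end{equation}

Suppose that $\|\tau_k\|_{-s}\geqslant k^{-r}$ along a subsequence, for some $r$. Passing to a further subsequence, $\sigma_k=\tau_k/\|\tau_k\|_{-s}$ converges in $H^{-s-1}$. The limit lies in $\cT(Q)$, has integral zero and is non-negative off $\Sigma$. By Proposition~\ref{removable} it is zero. Thus $\int\chi\sigma_k\to0$. The negative part of $\chi\sigma_k$ tends to zero uniformly, so $\chi\sigma_k\to0$ in $L^1$, and hence in $H^{-s}$. This contradicts~\eqref{sobolev}.

Therefore $\|\tau_k\|_{-s}=O(k^{-\infty})$. The bound on the levels converts this into a uniform estimate.
\end{proof}

\subsection{Wave front sets}

A sequence $v\in\End H_k$ is \emph{tempered} if $\|v\|=O(k^r)$ for some $r$, and \emph{negligible} if $\|v\|=O(k^{-\infty})$. For $\ell=x\wedge\xi\in Q$ with $x,\xi$ orthonormal, let $e_\ell\in H_k$ be the normalized Gaussian beam proportional to $y\mapsto(y\cdot(x+i\xi))^k$. It is defined up to a phase, and Schur's lemma gives
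\begin{equation}\label{resolution}
I=\dim H_k\int_Qe_\ell\otimes e_\ell^*\,d\ell .
\end{equation}
For tempered $v$ let $\WF(v)\subset Q\times Q$ be the complement of the set of points near which $\langle ve_{\ell'},e_\ell\rangle$ is uniformly $O(k^{-\infty})$.

This is the usual semiclassical wave front set of the kernel of $v$ on $\Sn\times\Sn$, with parameter $1/k$, taken modulo the two geodesic flows and with the usual sign change in the second factor. Indeed, the latter set lies in the product of the unit cosphere bundles and is invariant under both flows, because the kernel is an eigenfunction in each variable. The identification then follows from~\eqref{resolution} and the concentration of $e_\ell$ on $\ell$.

Polynomial operators act on kernels as semiclassical differential operators. We use the following standard facts, see~\cite{Z}.
\begin{itemize}
\item[(W1)] The set $\WF(v)$ is empty exactly when $v$ is negligible. If $P$ is a polynomial operator with symbol $p$, then $\WF(Pv)\subset\WF(v)\subset\WF(Pv)\cup\{p=0\}$. If $p=0$ on $\WF(v)$, then $\|Pv\|\leqslant\delta\|v\|+O(k^{-\infty})$ for each $\delta>0$.
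\item[(W2)] If $\psi$ or $1-\psi$ lies in $C_c^\infty(\mathbb R)$, then $\WF(\psi(k^{-2}\Omega)v)$ is contained in $\WF(v)\cap\{|\ell-\ell'|^2\in\operatorname{supp}\psi\}$.
\item[(W3)] Let $u$ be a finite tuple of tempered sequences. Let $P$ be a polynomial operator with real symbol $p$, and let $P'$ be a matrix of polynomial operators. Outside $\WF((P+k^{-1}P')u)$, the set $\WF(u)$ is locally invariant under the Hamiltonian flow of $p$.
\end{itemize}
Fact (W2) is the functional calculus for the elliptic operator $\Omega+\Delta_x+\Delta_y$, which differs from $\Omega$ by a scalar on our kernels. Fact (W3) is propagation of singularities for systems with scalar principal symbol \cite[Proposition~2.5]{DyZ}.

Let $\Diag\subset Q\times Q$ be the diagonal, and put
$$
Z=\{(\ell,\ell'):\ \ell=-\gamma\ell'\text{ for some }\gamma\in\Gamma\}.
$$
An isometry that reverses a great circle has a fixed point on it. Since $\Gamma$ acts freely, $Z\cap\Diag=\emptyset$.

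\begin{Proposition}\label{unique}
Let $\gamma\in\Gamma$, and let $v$ be tempered with $\WF(v)\subset\Sigma\times\Sigma$. If $\WF(C_B^{W,\gamma}v)\subset Z$ for all $W$, then $\WF(v)\subset Z$.
\end{Proposition}

\begin{proof}
Both $Z$ and $\Sigma\times\Sigma$ are invariant under $(\ell,\ell')\mapsto(\ell,\gamma\ell')$. Replacing $v$ by $vU_\gamma^{-1}$, we may assume $\gamma=I$.

Suppose that $(\ell,\ell')\in\WF(v)$ lies outside $Z\cup\Diag$. By (W1) we have $\ell\wedge\ell'=0$. So
$$
\ell=x\wedge(\nu\cos\theta+\eta\sin\theta),\qquad
\ell'=x\wedge(\nu\cos\theta-\eta\sin\theta)
$$
with $x,\nu,\eta$ orthonormal and $0<\theta<\pi/2$. Put $P=k^{-2}\Pf_W$ and $r=2B+2$. By~\eqref{C},
$$
C_B^W=P^r+\sum_{j<r}k^{j-r}P_jP^j
$$
with polynomial operators $P_j$. The tuple $u_j=(kP)^jv$, $0\leqslant j<r$, has the same wave front set as $v$. It satisfies
$$
Pu_j=k^{-1}u_{j+1}\quad(j<r-1),\qquad
Pu_{r-1}+k^{-1}\sum_{j<r}P_ju_j=k^{r-1}C_B^Wv .
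$$
Thus (W3) applies outside $Z$. The moment map of the conjugation action is $\ell-\ell'=2\sin\theta\,x\wedge\eta$. By (H), a small rotation of $\nu$ towards any $\nu'\perp x,\eta,\nu$ keeps $\ell$ in $\Sigma$. As before, $\Sigma$ would contain a cone. Hence $\WF(v)\subset Z\cup\Diag$.

Take $\psi$ equal to $1$ near $0$ and with sufficiently small support, and put $v'=\psi(k^{-2}\Omega)v$. By (W2), $\WF(v-v')\subset Z$, and $C_B^Wv'=\psi(k^{-2}\Omega)C_B^Wv$ is negligible for all $W$. By Proposition~\ref{algebra}\,d), $v'$ differs negligibly from its projection $v''$ to $\cT_B$.

Let $f$ be a polynomial with zero set $\Sigma$. As the support of $\psi$ is small, Proposition~\ref{observe} applies to $v''$. Together with (W1) it gives
$$
\|v''\|\leqslant C\|f(\sL)v''\|\leqslant\tfrac12\|v''\|+O(k^{-\infty}).
$$
So $v'$ is negligible, and $\WF(v)\subset Z$.
\end{proof}

\subsection{End of the proof}

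Suppose that \eqref{obstruction} holds for a sequence of admissible $k\to\infty$. Then $S$ is tempered. Put
$$
B_1=2,\qquad B_{i+1}=B_i+(4B_i+4),\qquad C_i=C_{B_i}^{W_i,\gamma_i},
$$
where $W_1,\dots,W_N$ are arbitrary $4$-planes. The product $C_{i-1}\cdots C_1$ has order $B_i-2$. So it maps $TU_{\gamma_i}$ into $\cT_{B_i}U_{\gamma_i}$, which $C_i$ annihilates. With $P=C_{N-1}\cdots C_1$ we obtain the exact identities
\begin{equation}\label{identities}
PS=PT,\qquad C_NPS=0 .
\end{equation}

\emph{The low levels of $T$ are tempered.} By~\eqref{identities}, $\|PT\|\leqslant C\|S\|$ for all choices of the planes. Apply Proposition~\ref{exact} to the vectors $C_{i-1}\cdots C_1T\in\cT_{B_i}$ for $i=N-1,\dots,1$ in turn. This gives $\|T_{\leqslant\delta k}\|\leqslant C\|S\|$ for some $\delta>0$. Choose a real $\psi\in C_c^\infty(-\delta^2,\delta^2)$ equal to $1$ near $0$. Then $T^\flat=\psi(k^{-2}\Omega)T$ is tempered, Hermitian and traceless, and it lies in $\cT_2$.

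\emph{The operator $S$ is concentrated on $\Sigma$.} The tempered sequence $P(S-T^\flat)=P(T-T^\flat)$ has only levels above $ck$, for some $c>0$. By (W2) its wave front set misses $\Diag$. If $\ell\notin\Sigma$, we can choose the planes so that the symbol of $P$ is non-zero at $(\ell,\ell)$. By (W1),
$$
\tau_k(\ell):=\langle T^\flat e_\ell,e_\ell\rangle=\langle Se_\ell,e_\ell\rangle+O(k^{-\infty})
$$
uniformly on compact subsets of $Q\setminus\Sigma$. The map $T^\flat\mapsto\tau_k$ is equivariant. Hence $\tau_k\in\cT(Q)$, its levels are at most $2k$, and $\int\tau_k=0$. Since $S\geqslant0$, Proposition~\ref{small} applies. It follows that $\langle Se_\ell,e_\ell\rangle=O(k^{-\infty})$ locally uniformly off $\Sigma$. The Cauchy--Schwarz inequality for the form $S$ now gives $\WF(S)\subset\Sigma\times\Sigma$.

\emph{The contradiction.} By (W1), all the sequences $C_i\cdots C_1S$ have wave front sets in $\Sigma\times\Sigma$. For $i=N$ they vanish by~\eqref{identities}. Applying Proposition~\ref{unique} for $i=N,\dots,1$, each time to all choices of the planes, we get $\WF(S)\subset Z$. As $Z$ misses $\Diag$, formula~\eqref{resolution} yields $\Tr S=O(k^{-\infty})$. This contradicts $\Tr S=1$.

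\medskip
From now on $\Gamma$ and $n\geqslant2$ are arbitrary. Let $G_k$ be the Gegenbauer polynomial describing the zonal harmonics in $H_k$, normalized by $G_k(1)=1$. The reproducing kernel of $H_k^\Gamma$ is a positive multiple of
$$
K(x,y)=\sum_{i=1}^NG_k(x\cdot\gamma_iy).
$$
We use two classical asymptotic properties \cite[Chapters 7 and 8]{Sz}. First, $G_k(\cos\theta)\to0$ when $k\sin\theta\to\infty$. Second, $G_k(\cos(r/k))$ converges locally uniformly to a normalized Bessel function, whose modulus is less than $1$ for $r>0$.

The points $\pm\gamma_iy$ are separated from each other uniformly in $y$. Therefore $K(x,x)\to1$ uniformly, and $d_k>0$ for large admissible $k$. Since \eqref{obstruction} has been excluded, Proposition~\ref{dual} and Theorem~\ref{tak} give statements 1) and 3).

For statement 2), suppose that $\Phi_k(x)=\Phi_k(y)$ with $y\notin\Gamma x$ along a sequence $k\to\infty$. The components of $\Phi_k$ span $H_k^\Gamma$, so $K(x,y)=K(x,x)\to1$. After passing to a subsequence, all terms of $K(x,y)$ but one tend to zero. Hence some $\gamma_iy$ is within $o(1/k)$ of $x$, or, if $k$ is even, of $-x$. Under the hypothesis of 2) we may thus assume that $0<\operatorname{dist}(x,y)=o(1/k)$.

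Along the great circle through $x$ and $y$, the map $\Phi_k$ is a trigonometric polynomial of degree at most $k$ with $|\Phi_k'|=1$. Bernstein's inequality gives $|\Phi_k''|\leqslant k$. So $\Phi_k$ is injective on arcs of length less than $2/k$. This contradiction proves 2), and with it Theorem~\ref{main}. $\Box$

\section{Three-dimensional lens spaces}\label{lens}

For lens spaces the embeddings can be chosen with separated variables, like the surfaces in~\cite{P}. Write the points of $\mathbb S^3$ as $(e^{ix_1}\cos y,\ e^{ix_2}\sin y)$. Then $L(p,q)$ is the quotient by the translation of $(x_1,x_2)$ by $(2\pi/p,\,2\pi q/p)$. A basis of $H_k^\Gamma$ consists of the functions $\varphi_{r,s}(y)e^{i(rx_1+sx_2)}$, where
$$
\varphi_{r,s}(y)=\cos^{|r|}y\,\sin^{|s|}y\;P_m^{(|s|,|r|)}(\cos2y).
$$
Here $P_m^{(\cdot,\cdot)}$ is the Jacobi polynomial, $r+qs\equiv0\pmod p$, and $m=(k-|r|-|s|)/2$ is a non-negative integer.

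\begin{Proposition}
For all sufficiently large $k\equiv p\pmod2$ there are numbers $c_{r,s}>0$ such that
\begin{gather*}
\sum c_{r,s}r^2\varphi_{r,s}^2=\cos^2y,\qquad \sum c_{r,s}s^2\varphi_{r,s}^2=\sin^2y,\\
\sum c_{r,s}rs\,\varphi_{r,s}^2=0,\qquad \sum c_{r,s}(\varphi_{r,s}')^2=1 .
\end{gather*}
The functions $\sqrt{c_{r,s}}\,\varphi_{r,s}(y)e^{i(rx_1+sx_2)}$ define a minimal isometric embedding of $L(p,q)$ in a sphere.
\end{Proposition}

\begin{proof}
Average a positive definite solution of~\eqref{system} over all translations of $(x_1,x_2)$. The result is again a positive definite solution. It is diagonal in the above basis, because the basis vectors have distinct weights. The four identities are the components of~\eqref{system}. The proof of statement 2) applies to every positive definite solution, and $-I\in\Gamma$ exactly when $p$ is even.
\end{proof}

In particular, the obstructions found in~\cite{E} for $L(5,2)$ and $L(8,3)$ can occur in only finitely many admissible degrees. We do not know how the least degree of a minimal isometric embedding of $L(p,q)$ grows with $p$.

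\end{document}
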